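# Horospherical inversion on real quadrics of arbitrary signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gindikin inverted the complex horospherical transform on the real sphere. We extend his formula, with the same Cauchy kernel and the same differential operator, to all quadrics $O(p,q)/O(p-1,q)$ with $p+q\ge3$. For $p\ge3$ and $q\ge1$ the complex horospheres involved have real points, and the transform is no longer holomorphic. When $p$ and $q$ are both even and positive, one extra term is necessary, and we compute it.

## 1. Introduction

Let $V$ be a real vector space of dimension $d+1\ge3$ with a nondegenerate symmetric form $\langle\cdot,\cdot\rangle$ of signature $(p,q)$, $p\ge1$. Extend the form complex-bilinearly, and put
$$Q(u)=\langle u,u\rangle,\qquad X=\{u\in V:Q(u)=1\},\qquad \rho=\tfrac{d-1}2 .$$
Every quadric $\{Q=c\}$ with $c\ne0$, in $V$ or in a nondegenerate subspace, carries the invariant measure $2\delta(Q-c)$. The *horospherical Cauchy transform* of $f\in C_c^\infty(X)$ is
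$$\hat f(\zeta,s)=\int_X\frac{f(u)\,du}{s-\langle\zeta,u\rangle},\qquad \zeta\in V_{\mathbb C}\setminus\{0\},\quad Q(\zeta)=0,\quad s\in\mathbb C .$$
Its kernel is singular on the horosphere $\langle\zeta,u\rangle=s$.

### Previous results

Gindikin [1] inverted this transform on the sphere ($q=0$). He extended the result to compact symmetric spaces [2], and to holomorphic functions and hyperfunctions [3].

The case $SL(2,\mathbb R)$, which is $p=q=2$, is the subject of [4]. Gindikin, Krötz and Ólafsson [5] inverted the transform on the holomorphic discrete series of symmetric spaces of Hermitian type, a class that includes $p=2$. In [6] the discrete spectrum of hyperboloids is connected with a transform taking values in $\bar\partial$-cohomology.

The most recent treatment I know is [7]. It gives inversion formulas for $p=1$ and for $q=0$, outlines the case $p=2$, and postpones the cohomological construction.

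There are also inversion results of other kinds. The Plancherel formula is known in every signature [8]. For $(p,q)=(3,1)$, Gelfand and Graev recover $f$ from integrals over real horospheres together with integrals over isotropic lines [9, Ch. V].

To my knowledge, the formula of [1] has not been extended to any signature with $p\ge3$, $q\ge1$. The method of [1, 7] deforms a cycle through hyperplane sections without real points, and in these signatures the required complex horospheres always have real points.

### New results

Fix $x\in X$, and let
$$T=x^\perp,\qquad Y_\pm=\{\eta\in T:Q(\eta)=\pm1\}.$$
As Gindikin does for $p=2$, we use two families of null vectors: the real vectors $x+\eta$ with $\eta\in Y_-$, and the complex vectors $x+i\eta$ with $\eta\in Y_+$.

For the first family, $\hat f$ is holomorphic in $s\notin\mathbb R$. For the second, put $w=\langle x+i\eta,u\rangle$. Then
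$$u=(\operatorname{Re}w)x+(\operatorname{Im}w)\eta+u^\perp,\qquad Q(u^\perp)=1-|w|^2, \tag{1}$$
where $u^\perp$ lies in a space of signature $(p-2,q)$. The map $w:X\to\mathbb C$ is a submersion where $|w|\neq1$. Hence $\hat f(x+i\eta,s)$ converges absolutely and is $C^\infty$ in $s$ for $|s|\ne1$. If $p\ge3$ and $q\ge1$, the map $w$ is onto, and $\hat f$ is in general not holomorphic.

Put
$$D=-i\,\frac{\partial}{\partial(\operatorname{Im}s)},\qquad
\mathcal L=\frac{(-1)^{d-1}}{(2\pi)^d}\left(sD^{d-1}+\rho D^{d-2}\right).$$
On holomorphic functions $D=\partial/\partial s$, and at $s=1$ the operator $\mathcal L$ is Gindikin's, up to normalization. (The relative sign of the two terms is that of [7]; it is misprinted in [1].) Define
$$I(s)=\int_{Y_+}\mathcal L\hat f(x+i\eta,s)\,d\eta\qquad(s>0,\ s\ne1),$$
$$J(s)=\int_{Y_-}\mathcal L\hat f(x+\eta,s)\,d\eta\qquad(s\notin\mathbb R).$$
Finally, let $\sigma=1$ if $p$ is odd or $q=0$, and let $\sigma=-1$ otherwise.

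**Theorem 1.** *Let $f\in C_c^\infty(X)$. The integrals $I(s)$ and $J(s)$ converge absolutely, and the boundary value $J(1+i0)$ may be taken under the integral sign.*

*(a) Unless $p$ and $q$ are both even and positive,*
$$f(x)=\lim_{\varepsilon\downarrow0}I(1+\sigma\varepsilon)+i^dJ(1+i0).$$

*(b) If $p$ and $q$ are both even and positive,*
$$f(x)=-\lim_{\varepsilon\downarrow0}I(1-\varepsilon)+i^dJ(1+i0)-\frac{i^d}{\pi}\int_{-\infty}^\infty\frac{\operatorname{sgn}(y)\,J(iy)}{1-iy}\,dy .$$
*The last integral converges absolutely, and it vanishes if $\langle x,u\rangle>-1$ on $\operatorname{supp}f$. It cannot be dispensed with: no fixed linear combination of the first two terms equals $f(x)$ for all $f$.*

**Theorem 2.** *Suppose that $p$ is even or $q=0$. Then $\hat f(x+i\eta,s)$ extends smoothly to $|s|=1$ from the side $\sigma(|s|-1)>0$. The limit in Theorem 1 may be taken under the integral sign, and the resulting integral converges absolutely.*

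For $q=0$ the set $Y_-$ is empty, and these statements reduce to the theorem of [1]. The cases $p\ge3$, $q\ge1$ are new, and they include de Sitter space in every dimension $\ge3$.

Part (b) also adds something for $p=2$. If the formula outlined in [7, §6] is read as the sum of the integrals of $\mathcal L\hat f$ over the real and complex horospheres through $x$, then it needs the extra term when $q$ is even.

We work throughout with the scalar transform. We do not claim that the separate terms are the projections onto the discrete and continuous spectrum.

## 2. Notation and tools

Write $u=tx+v$ with $v\in T$. On $X$ we have $Q(v)=1-t^2$. Throughout,
$$z=s-t .$$
Where $t\neq0$, $v$ is a local coordinate and $du=dv/|t|$. Where $t\ne\pm1$, $du$ is $dt$ times the measure on the slice $\Sigma_{1-t^2}$, where $\Sigma_\tau=\{v\in T:Q(v)=\tau\}$.

For estimates, fix an orthonormal basis $e_1=x,e_2,\dots,e_{d+1}$, with the positive vectors first, and let $|\cdot|$ be the corresponding Euclidean norm. On $Y_\pm$ we have $|\eta|\ge1$. The part of $Y_\pm$ with $|\eta|\le R$ has volume $O(R^{d-2})$, or $O(\log R)$ if $d=2$. Hence
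$$\int_{Y_\pm}|\eta|^{-a}\,d\eta<\infty\qquad(a>d-2). \tag{2}$$

For $\lambda\in T$ put $h=|Q(\lambda)|^{1/2}$. On the cones $\Gamma_\pm=\{\pm Q(\lambda)>0\}$ we have polar coordinates $\lambda=h\eta$, with $d\lambda=h^{d-1}dh\,d\eta$. The function $1/h$ is locally integrable.

Let $\kappa\in\{\pm1,\pm i\}$. If $\operatorname{Re}\kappa(s-w)>0$, then
$$\begin{aligned}\mathcal L\frac1{s-w}&=\frac1{(2\pi)^d}\left[\frac{(d-1)!\,s}{(s-w)^d}-\frac{(d-2)!\,\rho}{(s-w)^{d-1}}\right]\\
&=\frac{\kappa^d}{(2\pi)^d}\int_0^\infty\Big(s-\frac{\rho}{\kappa h}\Big)e^{-\kappa h(s-w)}h^{d-1}dh .\end{aligned} \tag{3}$$

### Integration by parts

Suppose that a nonvanishing function $\Phi$ has a smooth logarithm and that $L$ is a complex vector field with $L\Phi=1$. Then, for $m\ge1$ and a test function $g$,
$$\int g\,\Phi^{-m}=\frac{(-1)^{m-1}}{(m-1)!}\int\big((L^{\mathsf t})^{m+1}g\big)\,\Phi\log\Phi . \tag{4}$$

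**Lemma 1.** *Let $K$ be a compact subset of a manifold with a smooth positive measure. Let $\phi$ range over a $C^\infty$-bounded set of real functions with $|\phi|+|d\phi|\ge c>0$ on $K$. Then*
$$\Big|\int g\,(a-i\phi)^{-m}\Big|\le C_m\|g\|_{C^{m+1}}$$
*for all real $a\ne0$, all $m\ge1$ and all $g$ supported in $K$.*

*Proof.* The bound is trivial for $|a|\geq1$ and where $|\phi|\ge c/4$. After a cutoff we may assume $|a|<1$ and $|\phi|\le c/2$. Apply (4) with $\Phi=a-i\phi$ and $L=i\nabla\phi/|\nabla\phi|^2$. ∎

### Homogeneous distributions

Let $\Box$ be the Laplacian of the form $Q$ on $T$, and let $\Gamma=\{\kappa^2Q>0\}$. Then
$$\Box\big(1_\Gamma(\kappa h)^j\big)=j(j+d-2)\,1_\Gamma(\kappa h)^{j-2}\qquad(j=1,2,\dots) \tag{5}$$
as distributions. Indeed, the corresponding identity for $1_\Gamma h^j$ is elementary for large $\operatorname{Re}j$. It continues analytically to $\operatorname{Re}j>0$, where both sides are locally integrable. Summing the exponential series gives, for real $a$,
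$$\Box\Big(1_\Gamma\frac{e^{-\kappa ha}-1}{a}\Big)=1_\Gamma\Big(a-\frac{2\rho}{\kappa h}\Big)e^{-\kappa ha}. \tag{6}$$

For integers $j\ge-1$ define tempered distributions on $T$ by
$$A_j(v)=(2\pi)^{-d}\int_{\Gamma_+}h^je^{i\langle\lambda,v\rangle}d\lambda .$$
By (5),
$$Q(v)A_j=-j(j+d-2)A_{j-2}\qquad(j\ge1). \tag{7}$$

We use the following classical formula [10, Ch. III, §2]. In a space of signature $(a,b)$ and dimension $m=a+b\ge2$, for $j>-2$ and $Q(v)\ne0$,
$$(2\pi)^{-m}\int_{Q>0}Q(\lambda)^{j/2}e^{i\langle\lambda,v\rangle}d\lambda=\frac{c_{j,m}}{|Q(v)|^{(m+j)/2}}\times\begin{cases}-\sin\frac{\pi(b+j)}2,&Q(v)>0,\\[2pt] \sin\frac{\pi a}2,&Q(v)<0,\end{cases} \tag{8}$$
where $c_{j,m}=2^j\pi^{-1-m/2}\,\Gamma(1+\frac j2)\,\Gamma(\frac{m+j}2)$.

The space $T$ has signature $(p-1,q)$. If $p$ is odd, every $A_j$ vanishes on $\{Q<0\}$. If $p$ is even and $d+j$ is odd, then $q+j$ is even, so $A_j$ vanishes on $\{Q>0\}$. Thus in all cases
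$$A_j=0\ \text{ on }\{\sigma Q<0\}\quad\text{whenever $d+j$ is odd.} \tag{9}$$
This property dictates the choice of $\sigma$.

We also regard $A_j(v)$ as a distribution on $X$. This is legitimate because $v$ is a coordinate where $t\ne0$, and $A_j$ is smooth near $Q(v)=1$. We write $A[f]$ for the value of a distribution on $f$, and put
$$\mathcal A=\tfrac{1+t}2\,A_0(v).$$

## 3. Plane waves and the real horospheres

With $\Gamma=\{\kappa^2Q>0\}$, define
$$W_\kappa(s)=(2\pi)^{-d}\int_\Gamma\Big(s-\frac\rho{\kappa h}\Big)\Big(\int_Xf\,e^{-\kappa hz+i\langle\lambda,v\rangle}du\Big)d\lambda$$
in the following two situations:

- **(R)** $\kappa=\mp i$, $\pm\operatorname{Im}s\ge0$, and $f$ is arbitrary.
- **(C)** $\kappa=\pm1$, $s>0$, and both $t\neq0$ and $\kappa z>0$ on $\operatorname{supp}f$.

**Lemma 2.** *In both situations the integral $\int_X f\,e^{-\theta\kappa hz+i\langle\lambda,v\rangle}du$ decreases rapidly in $\lambda\in\Gamma$, uniformly in $\theta\in[0,1]$ and locally uniformly in $s$. Hence $W_\kappa$ is defined and continuous. Moreover,*
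$$J(s)=\kappa^dW_\kappa(s)\ \text{ in (R) for } s\notin\mathbb R,\qquad I(s)=\kappa^dW_\kappa(s)\ \text{ in (C) for } s\ne1,$$
*and the integrals over $Y_\pm$ converge absolutely.*

*Proof.* In (R), up to a bounded factor, the integral is $\int_X fe^{i\langle\xi,u\rangle}du$ with $\xi=\lambda\mp\theta hx$. Here $Q(\xi)\le0$ and $|\xi|\ge|\lambda|$. A point $u\in X$ is critical for $\langle\xi,\cdot\rangle$ only if $\xi$ is proportional to $u$, which forces $Q(\xi)>0$. So nonstationary phase applies uniformly.

In (C), all $v$-derivatives of $e^{-\theta h|z|}$ are bounded on $\operatorname{supp}f$, uniformly in $\theta h\ge0$. Integrate by parts in $v$.

The two identities follow from (3), Fubini's theorem and the symmetry $\eta\mapsto-\eta$. ∎

The next lemma is a Fourier counterpart of the closedness of Gindikin's fundamental form [1, 7].

**Lemma 3.** *If (R) or (C) holds at $s=1$, then*
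$$W_\kappa(1)=(2\pi)^{-d}\int_\Gamma\Big(\int_X\tfrac{1+t}2f\,e^{i\langle\lambda,v\rangle}du\Big)d\lambda .$$

*Proof.* Here $z=1-t$ and $Q(v)=z(1+t)$. Put
$$F=1_\Gamma\frac{e^{-\kappa hz}-1}{z}=-1_\Gamma\,\kappa h\int_0^1e^{-\theta\kappa hz}d\theta .$$
By (6),
$$(\Box_\lambda+Q(v))F=1_\Gamma\Big[2\Big(1-\frac\rho{\kappa h}\Big)e^{-\kappa hz}-(1+t)\Big].$$
Take $\psi\in C_c^\infty(T)$ with $\psi(0)=1$. Test this identity against $\psi(\nu\lambda)e^{i\langle\lambda,v\rangle}$, and integrate against $f\,du$.

The operator $\Box_\lambda+Q(v)$ annihilates $e^{i\langle\lambda,v\rangle}$. So on the left only terms containing derivatives of $\psi(\nu\lambda)$ remain. They are $O(\nu)$, by Lemma 2 applied to $f$ and to its products with the coordinates of $v$. Let $\nu\to0$. ∎

**Proposition 4.** *The function $J$ is holomorphic in each half-plane $\pm\operatorname{Im}s>0$ and continuous up to the real axis, where its values may be computed under the integral sign. It satisfies $J(s)=O((1+|s|)^{-1/2})$ and*
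$$i^dJ(1+i0)=f(x)-\mathcal A[f].$$

*Proof.* For real null $\zeta\neq0$ and $s\notin\mathbb R$ we have
$$|\partial_s^{m-1}\hat f(\zeta,s)|\le C_m(|\zeta|+|s|)^{-m}\qquad(m\ge1).$$
To see this, normalize $|\zeta|+|s|=1$ by homogeneity. The bound is trivial for small $|\zeta|$. Otherwise it follows from Lemma 1, since $\langle\zeta,\cdot\rangle$ has no critical points on $X$.

Thus $\hat f(x+\eta,\cdot)$ is smooth up to the real axis from each side, and
$$|\mathcal L\hat f(x+\eta,s)|\le C(|\eta|+|s|)^{1-d}\le C|\eta|^{3/2-d}(1+|s|)^{-1/2}.$$
Together with (2), this proves everything except the last identity.

Suppose first that $f$ vanishes near $t=0$. The inverse Fourier transform of $1_{\Gamma_-}$ is $\delta(v)-A_0$. On $X$ we have $\frac{1+t}2\delta(v)=\delta_x$. The identity now follows from Lemmas 2 and 3 with $\kappa=-i$.

For general $f$, let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. It suffices to show that both sides tend to zero for the functions $\chi(t/\nu)f$ as $\nu\to0$. For the right side this holds because $\mathcal A$ is smooth near $t=0$. On the slices $\Sigma_{1-t^2}$ with $|t|\le\frac12$, the functions $\langle\omega,\cdot\rangle$ with $|\omega|=1$ and $Q(\omega)\le0$ have no critical points. Lemma 1, applied on each slice, therefore bounds the integrand of $J(1+i0)$ by $C\nu|\eta|^{1-d}$. ∎

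## 4. The complex horospheres away from the light cone

**Lemma 5.** *Let $j\ge-1$, $a>0$ and $\tau\ne0$, with $\Sigma_\tau\ne\emptyset$. There is a number $G_j(a,\tau)$ such that*
$$\frac{(d+j-1)!}{(2\pi)^d}\int_{Y_+}\Big(\int_{\Sigma_\tau}\frac{g(v)}{(a-i\langle\eta,v\rangle)^{d+j}}\Big)d\eta=G_j(a,\tau)\int_{\Sigma_\tau}g \tag{10}$$
*for all $g\in C_c^\infty(\Sigma_\tau)$. The inner integral is $O(|\eta|^{-d-j})$, uniformly in $a$. Writing $A_j(\tau)$ for the value of $A_j$ on $\Sigma_\tau$, we have*
$$|G_j|\le C_j|\tau|^{-(d+j)/2},\qquad \partial_aG_j=-G_{j+1},\qquad G_j(0+,\tau)=A_j(\tau), \tag{11}$$
$$(a^2+\tau)G_0-2\rho a\,G_{-1}=\tau A_0(\tau). \tag{12}$$

*Proof.* Let $\omega\in T$ with $|\omega|=1$. At a critical point $v$ of $\langle\omega,\cdot\rangle$ on $\Sigma_\tau$ we have $\omega=cv$, so $\langle\omega,v\rangle=c\tau\neq0$. Thus Lemma 1 applies to this compact family of functions. Taking $\omega=\eta/|\eta|$ gives the bound on the inner integral.

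By (2), the left side of (10) is a distribution in $g$. It is invariant under $O(T)$, which acts transitively on $\Sigma_\tau$. Hence it is a multiple of the invariant measure, which proves (10).

The same estimate shows that $G_j(\cdot,\pm1)$ is bounded and permits differentiation in $a$. Scaling gives $G_j(ca,c^2\tau)=c^{-d-j}G_j(a,\tau)$ for $c>0$. This proves the first two statements in (11), and shows that $G_j(0+,\tau)$ exists.

Now let $g\in C_c^\infty(T)$ be supported in $\{Q\ne0\}$. Integrate (10) over $\tau$, and write the kernel as a Laplace integral as in (3). This gives
$$\int_T g(v)\,G_j(a,Q(v))\,dv=(2\pi)^{-d}\int_{\Gamma_+}h^je^{-ah}\Big(\int_Tg\,e^{i\langle\lambda,v\rangle}dv\Big)d\lambda .$$
Letting $a\downarrow0$ completes (11). The Fourier transform of (6) with $\kappa=1$ now reads $-\tau(G_0-A_0)=a^2G_0-2\rho aG_{-1}$, which is (12). ∎

Suppose that $f$ vanishes near $t=\pm1$, and let $s>0$, $s\neq1$. Then
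$$\hat f(x+i\eta,s+iy)=\int dt\int_{\Sigma_{1-t^2}}\frac{f}{z-i(\langle\eta,v\rangle-y)} .$$
For fixed $\eta$ and small $y$, Lemma 1 bounds every $y$-derivative of the inner integral, uniformly in $t\ne s$. So $D$ may be applied under the $t$-integral. This is the reason for differentiating in the imaginary direction.

By (3) and Lemma 5, $I(s)$ converges absolutely and
$$I(s)=\int_XfK_s\,du,\qquad K_s=s\,\kappa^dG_0(|z|,\tau)-\rho\,\kappa^{d-1}G_{-1}(|z|,\tau), \tag{13}$$
where $\kappa=\operatorname{sgn}z$ and $\tau=1-t^2$.

The expression $K_s$ also makes sense at $s=1$. There $z^2+\tau=2z$ and $\tau=z(1+t)$, so (12) gives
$$K_1=\operatorname{sgn}(1-t)^d\,\mathcal A\qquad(t\ne\pm1). \tag{14}$$

For fixed $s\ne1$, every $f$ is the sum of a function vanishing near $t=\pm1$ and two functions satisfying (C). Hence $I(s)$ converges absolutely for all $f$.

**Proposition 6.** *If $f$ is supported in $\{t<1\}$, then $\lim_{s\to1}I(s)=\mathcal A[f]$.*

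*Proof.* Split $f$ into a part supported in $\{t<0\}$ and a part supported in $\{|t|<1\}$. For the first use Lemmas 2 and 3 with $\kappa=1$. For the second use (13) and (14). ∎

## 5. The limit at the light cone

The real points of the horospheres occurring in $I(s)$ lie on $\{t=s\}$. As $s\to1$ they collide with the light cone $\{t=1\}$, where $\mathcal A$ is singular. We must show that the collision contributes nothing.

The following estimate uses the fact that the cone is characteristic for $\Box$: each power of $h$ costs only $\varepsilon^{-1/2}$.

**Lemma 7.** *Let $g\in C_c^\infty(T)$ and $j\ge0$, and let $b$ range over a bounded subset of $C_c^\infty(\mathbb R)$. Then, uniformly for $0<\varepsilon<1$ and $\lambda\in T$,*
$$h^j\Big|\int_Tg(v)\,b\big(Q(v)/\varepsilon\big)e^{i\langle\lambda,v\rangle}dv\Big|\le C\varepsilon^{-j/2}(1+\varepsilon|\lambda|)^{-d-1}.$$
*The integral of the right side over $\lambda$ is $O(\varepsilon^{-d-j/2})$.*

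*Proof.* With $r=Q(v)/\varepsilon$,
$$\varepsilon\Box\big(g\,b(r)\big)=\varepsilon(\Box g)\,b(r)+\Big(4\sum_kv_k\partial_kg+2d\cdot g\Big)b'(r)+4g\,r\,b''(r).$$
So $\varepsilon\Box$ maps $g\,b(r)$ to a finite sum of functions of the same form, with uniform bounds. The same is true of each $\varepsilon\partial_k$. Repeated integration by parts bounds the integral by $C_M(1+\varepsilon h^2)^{-M}(1+\varepsilon|\lambda|)^{-M}$ for every $M$. ∎

**Proposition 8.** *If $f$ is supported in $\{t>0\}$, then $\lim_{\varepsilon\downarrow0}I(1+\sigma\varepsilon)=\sigma^d\mathcal A[f]$.*

*Proof.* Let $s=1+\sigma\varepsilon$, $N=2d+2$ and $B_j=\sigma^{d+j}A_j$. We compare $I(s)$ with the distribution
$$S_s=\sum_{l=0}^{N-1}\frac{(-z)^l}{l!}\,\big(sB_l-\rho B_{l-1}\big),$$
which is a polynomial in $s$. Choose $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$, and put
$$f_\varepsilon=\chi\big(Q(v)/\varepsilon\big)f,\qquad f^\varepsilon=f-f_\varepsilon .$$
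We write $I(s;g)$ for $I(s)$ formed with $g$ in place of $f$.

*Step 1: near the cone.* With $r=Q(v)/\varepsilon$,
$$\frac{1-t}{\varepsilon}=\frac r{1+\sqrt{1-\varepsilon r}},\qquad \frac z\varepsilon=\sigma+\frac{1-t}\varepsilon . \tag{15}$$
Hence $\frac12\le\sigma z/\varepsilon\le\frac32$ on $\operatorname{supp}f_\varepsilon$, and (C) holds with $\kappa=\sigma$. In the formula $I=\sigma^dW_\sigma$ insert
$$e^{-\sigma hz}=\sum_{l<N}\frac{(-\sigma hz)^l}{l!}+\frac{(-\sigma hz)^N}{(N-1)!}\int_0^1(1-\theta)^{N-1}e^{-\theta\sigma hz}d\theta .$$
The finite sum contributes exactly $S_s[f_\varepsilon]$.

In the remainder write $\chi(r)z^Ne^{-\theta\sigma hz}=\varepsilon^Nb(r)$. By (15) and the bound $\sigma z/\varepsilon\ge\frac12$, these functions $b$ form a bounded subset of $C_c^\infty(\mathbb R)$ as $\varepsilon$, $\theta$ and $h$ vary. Lemma 7, with $g=f/t$ and $j=N,\,N-1$, gives
$$I(s;f_\varepsilon)-S_s[f_\varepsilon]=O(\varepsilon^{N/2-d})=O(\varepsilon). \tag{16}$$

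*Step 2: away from the cone.* Let $t>0$ with $t\ne1,s$, and put $\kappa=\operatorname{sgn}z$ and $\tau=1-t^2$. If $\kappa\neq\sigma$, then $\sigma(t-1)>0$, so $\sigma\tau<0$. By (9), whatever the sign $\kappa$,
$$\kappa^{d+j}A_j=B_j\qquad(j\ge-1) \tag{17}$$
at such a point. This also holds for $\varepsilon=0$.

Expand (13) by Taylor's formula in $|z|$, using (11) and (17). On $\operatorname{supp}f$ we obtain
$$|K_s-S_s|\le C|z|^N|\tau|^{-(d+N)/2}.$$
On $\operatorname{supp}f^\varepsilon$ we have $|\tau|\ge c\varepsilon$, so $|z|\le\varepsilon+|1-t|\le C|\tau|$. Since $N\geq d$, the functions $f^\varepsilon(K_s-S_s)$ and $f^\varepsilon(K_1-S_1)$ are uniformly bounded. Their difference tends to zero almost everywhere.

By (14) and (17), $K_1=\sigma^d\mathcal A$ off the cone. Dominated convergence therefore gives
$$I(s;f^\varepsilon)-S_s[f^\varepsilon]=(\sigma^d\mathcal A-S_1)[f^\varepsilon]+o(1).$$
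Add (16) and use $S_s[f]\to S_1[f]$. The result is
$$I(s;f)=\sigma^d\mathcal A[f]+(S_1-\sigma^d\mathcal A)[f_\varepsilon]+o(1). \tag{18}$$

*Step 3: the sum $S_1$ telescopes.* Now let $z=1-t$, and put $U_m=\frac{(-z)^m}{m!}B_{m-1}$. The $B_j$ satisfy (7), and $z(1+t)=Q(v)$. So, as distributions,
$$\frac{(-z)^l}{l!}\,zB_l=-(l+1)U_{l+1}\quad(l\ge0),\qquad \frac{(-z)^l}{l!}\,(1+t)B_l=(l+d-2)U_{l-1}\quad(l\ge1).$$
Using $2=(1+t)+z$ and $2\rho=d-1$, we get
$$\begin{aligned}2S_1&=(1+t)B_0+\sum_{m=0}^{N-2}(m+d-1)U_m-\sum_{m=1}^{N}mU_m-(d-1)\sum_{m=0}^{N-1}U_m\\&=2\sigma^d\mathcal A-(N+d-2)U_{N-1}-NU_N .\end{aligned}$$
By (15) and Lemma 7, $U_m[f_\varepsilon]=O(\varepsilon^{m-d-(m-1)/2})$. For $m=N-1$ and $m=N$ this is $O(\varepsilon)$. Hence the middle term in (18) tends to zero. ∎

## 6. Proof of Theorem 1

The convergence statements for $I$ and $J$ were proved in Sections 3 and 4. By a partition of unity, it suffices to prove the formulas for $f$ supported in $\{t>0\}$ and for $f$ supported in $\{t<1\}$. Note that $\sigma^d=-1$ exactly when $p$ and $q$ are both even and positive.

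**(a)** Here $\sigma^d=1$. Propositions 6 and 8 give $\lim I(1+\sigma\varepsilon)=\mathcal A[f]$, and Proposition 4 completes the proof.

**(b)** Here $d$ is odd. Put
$$R(s)=i^d\operatorname{sgn}(\operatorname{Im}s)\,J(s),\qquad C[f]=\frac1{2\pi}\int_{-\infty}^\infty\frac{R(iy)}{1-iy}\,dy .$$
The integral converges absolutely by Proposition 4, and the last term in (b) is $-2C[f]$.

By Lemma 2, $R=W_{\mp i}$ on $\pm\operatorname{Im}s>0$. For real $s$, subtraction gives
$$R(s+i0)-R(s-i0)=-i(2\pi)^{-d}(s\partial_s+\rho)H(s),$$
where
$$H(s)=\sum_\pm\int_{\Gamma_-}\Big(\int_Xf\,e^{\pm ihz+i\langle\lambda,v\rangle}du\Big)\frac{d\lambda}h=2\int_V\delta(Q(\xi))\Big(\int_Xf\,e^{i\langle\xi,u-sx\rangle}du\Big)d\xi .$$

On $V$ we have $\Box1_{\{Q>0\}}=2(d-1)\,\delta(Q)$. Since $p$ and $q$ are even, (8) with $j=0$ shows that the Fourier transform of $\delta(Q)$ is supported on $\{Q=0\}$. This is Huygens' principle.

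It follows that $H(s)=0$ whenever
$$Q(u-sx)=1-2st+s^2$$
has no zero on $\operatorname{supp}f$. To justify this, mollify the measure $f\,du$ in $V$ and pass to the limit. The passage is dominated because the inner integral decreases rapidly on the null cone, as in the proof of Lemma 2.

Suppose that $f$ is supported in $\{t>-1\}$. Then $H(s)=0$ for $s\le0$. By Morera's theorem, $R$ is holomorphic in the left half-plane. It is continuous on the closure and is $O((1+|s|)^{-1/2})$. Cauchy's theorem gives $C[f]=0$, which is the vanishing statement in (b). If $f$ is supported in $\{t>0\}$, Propositions 4 and 8 now show that the right side of (b) equals
$$\mathcal A[f]+\big(f(x)-\mathcal A[f]\big)=f(x).$$

Suppose next that $f$ is supported in $\{t<1\}$, so that $f(x)=0$. Then $H(s)=0$ for $s\ge0$, and $R$ is holomorphic in the right half-plane. Cauchy's formula and Proposition 4 give $C[f]=R(1)=-\mathcal A[f]$. By Proposition 6, the right side of (b) equals
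$$-\mathcal A[f]-\mathcal A[f]+2\mathcal A[f]=0=f(x).$$

Finally, suppose that $f(x)=\alpha\lim I(1-\varepsilon)+\beta\,i^dJ(1+i0)$ for all $f$. The sets $\{t>1\}$ and $\{t<-1\}$ are nonempty, and by (8) $\mathcal A$ is a nowhere vanishing smooth function on each. Test functions supported in the first set give $-\alpha-\beta=0$. Those supported in the second give $\alpha-\beta=0$. So $\alpha=\beta=0$, which is absurd. ∎

## 7. Proof of Theorem 2

Let $\zeta=x+i\eta$ and $w=\langle\zeta,u\rangle$. We prove smoothness up to the circle, together with the bounds
$$|D^{m-1}\hat f(\zeta,s)|\le C_m|\eta|^{-m}\qquad(m\ge1), \tag{19}$$
uniformly for $|s|<2$ on the stated side of the circle. The theorem then follows from (2) and dominated convergence.

A nonzero complex null vector is never proportional to a point of a real quadric $\{Q=c\}$ with $c>0$. So $\Phi=(s-w)/|\zeta|$ has no critical points on such a quadric. The field $L=\overline{\nabla\Phi}/|\nabla\Phi|^2$, formed with the induced Euclidean metric, satisfies $L\Phi=1$. It is locally bounded with all its derivatives, uniformly in $\eta$, because the unit null vectors form a compact set. Thus (4) gives
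$$\Big|\int_{\{Q=c\}}g\,(s-w)^{-m}\Big|\le C_m|\eta|^{-m} \tag{20}$$
whenever $\Phi$ is nonvanishing and has a uniformly bounded continuous argument near $\operatorname{supp}g$.

*The case $q=0$.* Here $|w|\le1<|s|$, so $\arg s+\arg(1-w/s)$ is such an argument. The transform is holomorphic, and (20) bounds all its derivatives. This gives (19) and smoothness up to the circle.

*The case $p=2$.* Let $c\ge1$ and $|s|<1$. The orthogonal complement of $x$ and $\eta$ is negative definite, so $|w|\ge1$ on $\{Q=c\}$. Since $\operatorname{Re}w=t$, the function $w$ omits $(-\infty,0]$ on $\{t>-1\}$ and omits $[0,\infty)$ on $\{t<1\}$. On each of these sets, $\pi+\arg w+\arg(1-s/w)$ is a bounded continuous argument of $\Phi$. A partition of unity gives (20), locally uniformly in $c\ge1$. Taking $c=1$ settles this case.

*The case $p\ge4$ even, $q>0$.* After a rotation of $e_2,\dots,e_p$ we may assume that $\eta$ lies in
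$$V'=\operatorname{span}(e_1,e_2,e_{p+1},\dots,e_{d+1}),$$
a space of signature $(2,q)$. The rotated functions $f$ form a bounded family.

Extend $f$ to an element of $C_c^\infty(V)$, and integrate first over $(V')^\perp=\mathbb R^{p-2}$. With $r=1-Q(u')$,
$$\hat f(\zeta,s)=\int_{Q(u')<1}\frac{g(u')\,du'}{s-w},\qquad g(u')=r^{(p-4)/2}\int_{S^{p-3}}f(u'+\sqrt r\,\omega)\,d\omega .$$

The spherical integral is a smooth even function of $\sqrt r$. It is therefore smooth in $r\ge0$ [11], and a continuous linear extension operator extends it smoothly to $r<0$ [12]. Since $(p-4)/2$ is a nonnegative integer, $g$ extends to an element of $C_c^\infty(V')$, and these extensions form a bounded family. Hence
$$\hat f(\zeta,s)=\int_{V'}\frac{g\,du'}{s-w}-\int_{Q(u')\ge1}\frac{g\,du'}{s-w}.$$

The first term is smooth in $s\in\mathbb C$, because $w:V'\to\mathbb C$ is a linear surjection. It satisfies (19) by Lemma 1, applied on the hyperplanes $t=\mathrm{const}$ with $\phi=(\langle\eta,v\rangle-\operatorname{Im}s)/|\eta|$.

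For the second term, apply the case $p=2$ on each quadric $\{Q(u')=c\}$ with $c\ge1$, and integrate over the bounded range of $c$. ∎

**Remark.** Theorem 2 does not hold in all signatures. Let $(p,q)=(3,1)$ and fix $\eta\in Y_+$. In the notation of (1), take $f=\varphi(u^\perp)$, where $\varphi\ge0$ has small support in $\mathbb R^{1,1}$ and $\varphi(0)>0$. Integration over $\arg w$ gives
$$\hat f(x+i\eta,s)=\frac{2\pi}sM(|s|^2-1),\qquad M(r)=\int_{Q>-r}\varphi .$$
For real $s$ it follows that
$$\mathcal L\hat f(x+i\eta,s)=(2\pi)^{-2}\big(s^{-2}M(s^2-1)-2M'(s^2-1)\big).$$
The derivative $M'(r)=\int\varphi\,\delta(Q+r)$ grows like a positive multiple of $\log(1/|r|)$ as $r\to0$. So the integrand of $I(s)$ has no boundary value at this $\eta$, although $I(s)$ has a limit as $s\downarrow1$ by Theorem 1.
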